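\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\refname@}{}
\newcommand{\which}{}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Theorem \which}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gC}{\mathfrak{g}_{\C}}
\newcommand{\GC}{G_{\C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Mt}{\widetilde{M}}
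\newcommand{\Oun}{\mathcal{O}_{\mathrm{un}}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\del}}
\DeclareMathOperator{\imm}{im}

\title[Generalized cohomologies in the large]{Generalized complex cohomologies of nilmanifolds and deformations in the large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study generalized complex structures on nilmanifolds that are not assumed to be left-invariant. Among the generalized Calabi-Yau structures of constant type, we characterize those whose cohomology is computed by a left-invariant structure of the same type. We deduce that the Lie algebra computes the generalized Dolbeault, Bott-Chern and Aeppli cohomologies along every deformation in the large of a left-invariant structure in which the type does not increase, and along every deformation in dimension four.
\end{abstract}

\maketitle

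\section*{Introduction}

Symplectic and complex manifolds are the two extreme cases of the generalized complex manifolds of N. Hitchin and M. Gualtieri \cite{hitchin, gualtieri}. In dimension $2n$, a generalized complex structure $\J$ has at each point a \emph{type}, which is $0$ in the symplectic case and $n$ in the complex case. We write $\tau(\J)$ for the maximum of the type over the manifold. The structure splits the complex forms as $\bigoplus_{j=-n}^n\U^j$ and the exterior derivative as $d=\del+\delbar$. This gives the generalized Dolbeault, Bott-Chern and Aeppli cohomologies
$$
GH_{\del}=\frac{\ker\del}{\imm\del},\quad
GH_{\delbar}=\frac{\ker\delbar}{\imm\delbar},\quad
GH_{BC}=\frac{\ker\del\cap\ker\delbar}{\imm\del\delbar},\quad
GH_{A}=\frac{\ker\del\delbar}{\imm\del+\imm\delbar}.
$$
The symbol $GH_\sharp$ stands for any of the four.

\medskip

Let $N=\Gamma\backslash G$ be a nilmanifold with Lie algebra $\g$. D. Angella, S. Calamai and H. Kasuya \cite[Corollary 5.4]{ack} proved that invariant forms compute $GH_\del$, $GH_{\delbar}$ and $GH_{BC}$ for the left-invariant structures built from the following data: a rational ideal $\mathfrak h$, a closed $2$-form on $\g$ that is non-degenerate on $\mathfrak h$, and a complex structure on $\g/\mathfrak h$ for which invariant forms compute the Dolbeault cohomology. They also showed that the conclusion survives small deformations, and that these are again left-invariant \cite[Theorems 6.1 and 6.2]{ack}. Recently K. Hasegawa, L. Sillari and A. Tomassini \cite{hst} proved that invariant forms compute the Dolbeault cohomology of every complex nilmanifold. Almost abelian solvmanifolds are treated in \cite{accm}. All these results concern left-invariant structures and their small perturbations.

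\medskip

In this note we drop left-invariance. Let $M$ be any compact manifold with a homotopy equivalence to $N$, and let $\J$ be a generalized complex structure on $M$. Consider the generalized holomorphic functions on the universal covering of $M$ that are killed by a power of the augmentation ideal of $\C\Gamma$. They form a polynomial algebra (Proposition \ref{prop:galois}), and we call $r(\J)$ its number of variables. This integer decides whether the Lie algebra computes the cohomology.

\renewcommand{\which}{\ref{thm:char}}
\begin{thm*}
Let $\J$ be a generalized Calabi-Yau structure of constant type $k$ on $M$, with closed spinor $\rho$. Then $r(\J)\leq k$, and each of the following is equivalent to $r(\J)=k$:
\begin{itemize}
\item $\rho=e^{d\alpha}\wedge f^*\rho_0$, where $\rho_0$ is the spinor of a left-invariant structure $\J_0$ of type $k$, the map $f\colon M\to N$ is homotopic to the given equivalence, and $\alpha$ is a complex $1$-form;
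\item for some left-invariant structure $\J_0$ of type $k$, we have $GH_{\delbar}(M,V)\cong GH_{\delbar}(\g,V)$ for all unipotent local systems $V$.
\end{itemize}
With $\J_0$ as in the first condition, $GH^\bullet_\sharp(M,\J)\cong GH^\bullet_\sharp(\g,\J_0)$ for all four cohomologies.
\end{thm*}

The equality $r(\J)=k$ always holds if $k\leq1$ or $n=2$. It also holds for every left-invariant structure, so that all the hypotheses of \cite[Corollary 5.4]{ack} can be removed. This last case is a step in our argument, and its proof adapts the polynomial growth method of \cite{hst}.

\medskip

We then show that the structures in the theorem form an open set, and that a limit can leave this set only when the type jumps up (Theorem \ref{thm:openclosed}). This gives our main result.

\renewcommand{\which}{\ref{thm:large}}
\begin{thm*}
Let $\{\J_t\}_{t\in[0,1]}$ be a continuous path of generalized complex structures on the nilmanifold $N$, with $\J_0$ left-invariant. Assume one of the following:
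\begin{enumerate}
\item the function $t\mapsto\tau(\J_t)$ is non-increasing;
\item $\dim N=4$;
\item every left-invariant structure with the parity of $\J_0$ has type at least $n-1$.
\end{enumerate}
Then each $\J_t$ is generalized Calabi-Yau of constant type, and there is a left-invariant structure $\J'_t$ of the same type such that
$$ GH^\bullet_\sharp(N,\J_t)\;\cong\; GH^\bullet_\sharp(\g,\J'_t)\qquad\text{for }\sharp\in\{\del,\delbar,BC,A\}. $$
\end{thm*}

No smallness or invariance is required for $t>0$. The third case covers, for example, structures of type $2$ on six-dimensional nilmanifolds with no invariant symplectic form. For complex structures, deformations in the large were studied by F. Catanese \cite{catanese} for tori, and by S. Rollenske \cite{rollenske} for nilmanifolds with suitable torus fibrations. For symplectic structures, the dependence of the cohomologies on the class of the form alone is contained in \cite{tty}.

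One would like to have the theorem for all paths, and we do not prove this. Remark \ref{rem:limits} relates the remaining case to a question of Catanese, Oguiso and Peternell \cite{cop} on complex structures on real tori.

\section{Generalized complex structures}

Let $M$ be a compact connected manifold of dimension $2n$, and let $\A^\bullet(M)$ be its algebra of complex forms. The facts recalled here are in \cite{gualtieri, cavalcanti}.

A generalized complex structure $\J$ is determined by its $i$-eigenbundle $L\subset(TM\oplus T^*M)\otimes\C$. This is a Lie algebroid with anchor $\pi\colon L\to TM\otimes\C$, and its complex $(\A^\bullet(L),d_L)$ of sections of $\wedge^\bullet L^*$ is elliptic. The forms annihilated by the Clifford action of $L$ make up the canonical line bundle $K$. We identify $L^*$ with $\overline L$ by the pairing $(X+\zeta,X'+\zeta')\mapsto\zeta(X')+\zeta'(X)$. Then $\U^{n-p}$ is the space of sections of $\wedge^pL^*\cdot K$, and $\overline{\U^j}=\U^{-j}$. The operator $\del$ raises $j$ by one and $\delbar$ lowers it by one. For a flat bundle $V$ we put $GH^{n-p}_{\delbar}(M,V)=H^p(L,K\otimes V)$.

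The structure is \emph{generalized Calabi-Yau} if $K$ has a nowhere vanishing closed section $\rho$, which we call its \emph{spinor}. In this case
\begin{equation}\label{eq:cy}
\delbar(\omega\cdot\rho)=d_L\omega\cdot\rho\qquad\text{for }\omega\in\A^\bullet(L).
\end{equation}

The Mukai pairing $(\varphi,\psi)$ is the top degree part of $\varphi^{\top}\wedge\psi$, where $\top$ reverses products. A pure spinor $\varphi$ is non-degenerate exactly when $(\varphi,\bar\varphi)\neq0$, and for the non-zero elements of $K$ the forms $i^n(\varphi,\bar\varphi)$ define an orientation. Hence
\begin{equation}\label{eq:mukai}
\int_M(\rho,\bar\rho)\neq0\qquad\text{for every section $\rho\not\equiv0$ of $K$.}
\end{equation}

Put $E=\pi(L)$, and let $E^\circ$ be its annihilator. Then $E^\circ$ is the set of covectors in $L$, and $E^\circ\cap\overline{E^\circ}=0$. The type at $x$ is $\dim E_x^\circ$. It is upper semicontinuous in $(x,\J)$, and its parity is locally constant.

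Suppose that the type is a constant $k$. Then $E$ is an involutive subbundle, and its complex $(\A^\bullet(E),d_E)$ is the quotient of $\A^\bullet(M)$ by the ideal $I$ generated by $E^\circ$. Moreover
\begin{equation}\label{eq:regular}
K=e^{\sigma}\wedge\bigl(\wedge^kE^\circ\bigr),\qquad d\sigma\in I,
\end{equation}
for a global complex $2$-form $\sigma$, of which only the restriction to $E$ matters.

A function $u$ is \emph{holomorphic} if $d_Lu=0$, that is, if $du\in E^\circ$. The holomorphic functions on $M$ form a finite-dimensional algebra. So each of them satisfies a polynomial equation, and is therefore constant. A $C^1$ solution of $d_Lu+uv=0$, with $v\in\A^1(L)$, solves an elliptic equation of order two with real principal part. It is thus smooth, and by \cite{aronszajn} it cannot vanish on an open set unless it is zero.

\medskip

We give the set of structures the $C^\infty$ topology. If $\J_\nu\to\J$, we identify $L_\nu$ with $L$ by projecting along $\overline L$. The anchors $\pi_\nu$ and the differentials $d_\nu$ then converge to $\pi$ and $d_L$.

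\begin{lem}\label{lem:semi}
Let $\J_\nu\to\J$. Then $\dim H^0(L,V)\geq\limsup\dim H^0(L_\nu,V)$ for every flat bundle $V$. If every $\J_\nu$ is generalized Calabi-Yau, then so is $\J$.
\end{lem}

\begin{proof}
On sections of $V$, the operators $d_\nu$ satisfy elliptic estimates that are uniform in $\nu$. So $L^2$-orthonormal families of solutions have subsequences converging to orthonormal families of solutions. This proves the first claim.

For the second, $K$ is isomorphic to $K_\nu$ for large $\nu$, hence smoothly trivial. Choose nowhere vanishing sections $s_\nu\to s$ of $K_\nu$ and $K$, and write $ds_\nu=v_\nu\cdot s_\nu$ with $v_\nu\to v$ in $\A^1(L)$. If $h_\nu s_\nu$ is the spinor of $\J_\nu$, then
$$ d_\nu h_\nu+h_\nu v_\nu=0,\qquad d_\nu h_\nu^{-1}-h_\nu^{-1}v_\nu=0. $$
Normalizing $h_\nu$ and $h_\nu^{-1}$ separately in $L^2$, we obtain non-zero solutions of $d_Lh+hv=0$ and $d_Lh'-h'v=0$. The product $hh'$ is holomorphic, hence constant, and it is non-zero by unique continuation. So $hs$ is closed and vanishes nowhere.
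\end{proof}

Our comparison maps will not preserve the spaces $\U^j$. The next lemma shows that it is enough to treat the two associated filtrations separately. The cone in the proof is a version of the complex of M. Schweitzer \cite{schweitzer}.

\begin{lem}\label{lem:bc}
Let $\Phi,\Phi'\colon\mathfrak U\to\U$ be linear maps between two bounded bi-differential $\Z$-graded complexes, which preserve parity and commute with $d=\del+\delbar$. Assume that:
\begin{itemize}
\item $\Phi(\mathfrak U^j)\subset\bigoplus_{i\geq j}\U^i$, and the graded map induces an isomorphism on $GH_{\delbar}$;
\item $\Phi'(\mathfrak U^j)\subset\bigoplus_{i\leq j}\U^i$, and the graded map induces an isomorphism on $GH_{\del}$;
\item $\Phi-\Phi'=dh+hd$ for an odd map $h$.
\end{itemize}
Then the two complexes have isomorphic $GH^j_{BC}$ and $GH^j_A$ for all $j$. If $\Phi=\Phi'$ and $h=0$, the isomorphisms are induced by $\Phi$.
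\end{lem}

\begin{proof}
Fix $j$. Let $\mathcal B^m$ be the sum of the $\U^i$ with $i\equiv j+m$ modulo $2$. Let $\mathcal P^m$ and $\mathcal Q^m$ be the partial sums over $i\geq j-m$ and over $i\leq j+m$. These are complexes for $d$, and we form the same complexes for $\mathfrak U$.

Replacing $j$ by $j+2$ gives a subcomplex of $\mathcal P$ whose quotient is the $\delbar$-complex. In any given degree, $\mathcal P$ is zero for $j\gg0$ and equals $\mathcal B$ for $j\ll0$. By the five lemma, $\Phi$ is a quasi-isomorphism on $\mathcal P$ and on $\mathcal B$. In the same way, $\Phi'$ is a quasi-isomorphism on $\mathcal Q$. Put
$$ \mathcal C^m=\mathcal P^m\oplus\mathcal Q^m\oplus\mathcal B^{m-1},\qquad D(x,y,c)=(dx,\,dy,\,x-y-dc). $$
The map $(x,y,c)\mapsto(\Phi x,\Phi'y,\Phi c+hy)$ commutes with $D$, and it is a quasi-isomorphism by the five lemma.

It remains to compute the cohomology of $\mathcal C$. We have
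$$ \mathcal P^0\cap\mathcal Q^0=\U^j,\qquad \mathcal B^{-1}=\mathcal P^{-1}\oplus\mathcal Q^{-1},\qquad \mathcal B^{-2}=\mathcal P^{-2}\oplus\U^j\oplus\mathcal Q^{-2}. $$
Let $c\in\mathcal B^{-2}$ have component $c_j$ in $\U^j$, and write $dc=x-y$ with $x\in\mathcal P^{-1}$ and $y\in\mathcal Q^{-1}$. Then $dx=dy=\delbar\del c_j$.

Every class in $H^0(\mathcal C)$ is represented by $(w,w,0)$ with $w\in\U^j$ closed, and by the last formula it vanishes exactly when $w\in\imm\del\delbar$. A cocycle of degree $-1$ is determined by its last entry $c$, which is subject only to $\del\delbar c_j=0$. It is exact if and only if $c_j\in\imm\del+\imm\delbar$. Thus $H^0(\mathcal C)=GH^j_{BC}$ and $H^{-1}(\mathcal C)=GH^j_A$.
\end{proof}

\section{Fibrations and cohomology of nilmanifolds}

From now on, $G$ is a simply-connected nilpotent Lie group of dimension $2n$, with a lattice $\Gamma$, and $N=\Gamma\backslash G$. We fix a smooth homotopy equivalence $f_0\colon M\to N$, and orient $M$ and $N$ so that it has degree one. If $M=N$, we take the identity. The universal covering $\Mt$ is contractible, and $\Gamma$ acts on it. The word \emph{equivariant} refers to $\Gamma$. For nilpotent groups and lattices we refer to \cite{corwin, raghunathan}.

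Let $\GC$ be the complexification of $G$. Let $\p\subset\gC$ be a complex subalgebra of codimension $r$, and put $P=\exp\p$. A weak Malcev basis through $\p$ gives polynomial coordinates
\begin{equation}\label{eq:malcev}
(z_1,\dots,z_{2n})\longmapsto e^{z_1X_1}\cdots e^{z_{2n}X_{2n}}
\end{equation}
on $\GC$, with polynomial inverse, in which $z_1,\dots,z_r$ identify $\GC/P$ with $\C^r$. We write $\varpi\colon G\to\GC/P$ for the projection and $\Omega_0$ for a generator of $\wedge^r\p^\circ$. The form $\Omega_0$ is closed, because $\p$ acts nilpotently on $\gC/\p$.

Since $P$ is contractible, every smooth equivariant map $F\colon\Mt\to\GC/P$ lifts to an equivariant map $\phi\colon\Mt\to\GC$. The form $\eta=\phi^{-1}d\phi$ descends to $M$ and satisfies $d\eta+\frac12[\eta,\eta]=0$. We extend it $\C$-linearly to $TM\otimes\C$. It defines a morphism $\phi^*\colon\wedge^\bullet\gC^*\to\A^\bullet(M)$. As $\GC$ is contractible, $\phi$ is equivariantly homotopic to the lift of $f_0$. By Nomizu's theorem \cite{nomizu}, $\phi^*$ is then a quasi-isomorphism inducing $f_0^*$.

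Given a structure $\J$ on $M$, the components of $F$ are holomorphic exactly when $\eta(E)\subset\p$.

\begin{defi}
An equivariant holomorphic map $F\colon\Mt\to\GC/P$ is a \emph{developing map} for $\J$ if $\eta$ induces an isomorphism $(T_xM\otimes\C)/E_x\to\gC/\p$ at every point. Equivalently, $dF_1,\dots,dF_r$ is a frame of $E^\circ$. We call $\J$ \emph{developable} if it has a developing map.
\end{defi}

A developing map is a submersion, because $E^\circ\cap\overline{E^\circ}=0$. A developable structure has constant type $r$. By \eqref{eq:regular} it is generalized Calabi-Yau, with spinor $e^\sigma\wedge\phi^*\Omega_0$.

The induction in the next lemma is modelled on the completeness argument of \cite{fgh}.

\begin{lem}\label{lem:shrink}
Every equivariant submersion $F\colon\Mt\to\GC/P$ has a smooth section $s$ such that $s\circ F$ is smoothly homotopic to the identity through fibre-preserving maps.
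\end{lem}

\begin{proof}
We argue by induction on $r$. For $r=0$ the claim is that $\Mt$ is contractible.

Otherwise, $\p$ is an ideal of codimension one in a subalgebra $\p_1$. The space $\GC/P$ is a principal $\C$-bundle over $Y_1=\GC/P_1$, which we trivialize as $Y_1\times\R^2$. The two real vector fields generating the action are $\Gamma$-invariant. We lift them to invariant vector fields on $\Mt$, which are complete since $M$ is compact. Their flows, applied one after the other, identify $\Mt$ with $S\times\R^2$, where $S=F^{-1}(Y_1\times\{0\})$, and identify $F$ with $F|_S\times\mathrm{id}$.

By induction, $\Mt\to Y_1$ has the stated property. It passes to $S\to Y_1$, which is a retract of $\Mt$ over $Y_1$, and then to $F|_S\times\mathrm{id}$.
\end{proof}

We also need to pass from the universal covering to the quotient. Choose a strong Malcev basis adapted to $\Gamma$. It gives generators $\gamma_1,\dots,\gamma_{2n}$ of $\Gamma$, normal subgroups $\Gamma_i=\langle\gamma_1,\dots,\gamma_i\rangle$, and polynomial coordinates $t_1,\dots,t_{2n}$ on $G$. The function $t_i$ is invariant under $\Gamma_{i-1}$, and $t_i(\gamma_ig)=t_i(g)+1$.

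Call a $\Gamma$-module $A$ \emph{soft} if $\gamma_i-1$ maps $A^{\Gamma_{i-1}}$ onto itself for every $i$. Let $\mathcal R$ and $\mathcal S'$ be the spaces of polynomials and of tempered distributions on $G$.

\begin{lem}\label{lem:soft}
An equivariant quasi-isomorphism between complexes of soft modules restricts to a quasi-isomorphism between the $\Gamma$-invariants. The modules $\mathcal R$ and $\mathcal S'$ are soft, and so is the space of smooth sections over $\Mt$ of a vector bundle on $M$.
\end{lem}

\begin{proof}
The first claim follows by induction from the five lemma and the exact sequences
$$ 0\to A^{\Gamma_i}\to A^{\Gamma_{i-1}}\xrightarrow{\ \gamma_i-1\ }A^{\Gamma_{i-1}}\to0. $$
By Zariski density, $\mathcal R^{\Gamma_{i-1}}=\C[t_i,\dots,t_{2n}]$. There $\gamma_i$ acts by a translation of $t_i$, so $\mathcal R$ is soft.

In the other two cases, let $T$ be the pull-back by $\gamma_i$, and on $\Mt$ compose $t_i$ with the lift of $f_0$. Take a smooth function $\chi$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For a $\Gamma_{i-1}$-invariant $v$, put $v_+=\chi(t_i)v$, $v_-=v-v_+$, and
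$$ u=\sum_{m\geq1}T^{-m}v_+-\sum_{m\geq0}T^mv_-. $$
The sums are locally finite, $u$ is $\Gamma_{i-1}$-invariant, and $Tu-u=v$.

Suppose that $v$ is tempered. The $m$-th terms involve a Schwartz test function only on $\{|t_i|\geq m-1\}$, where its seminorms decay faster than any power of $m$. Translation by $\gamma_i^{\pm m}$ is polynomial in $(m,g)$, so it costs only a fixed power of $m$. Hence $u$ is tempered.
\end{proof}

When $\p$ is a complex structure, the coordinates in the next proposition are due to \cite{hrstw, hst}. The comparison with polynomials through Liouville's theorem is the idea of \cite{hst}.

\begin{prop}\label{prop:poly}
Assume $\p+\bar\p=\gC$. Then there are polynomial coordinates $(z,x)\colon G\to\C^r\times\R^{2n-2r}$, with polynomial inverse, in which $\varpi(z,x)=z$. Moreover the inclusion $\wedge^\bullet\p^*\to C^\infty(N)\otimes\wedge^\bullet\p^*$ is a quasi-isomorphism.
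\end{prop}

\begin{proof}
Put $D=G\cap P$, so that $D_\C=P\cap\bar P$. A weak Malcev basis gives polynomial coordinates $(y,x)$ on $G$ such that $y$ is a system of coordinates on $G/D$. The complexification of the polynomial map $y\mapsto(z,\bar z)$ is the orbit map
$$ \GC/D_\C\longrightarrow\GC/P\times\GC/\bar P. $$
The orbit is open, since $\p+\bar\p=\gC$. It is closed, as is every orbit of a unipotent group in an affine variety \cite{rosenlicht}. So the orbit map is an isomorphism of varieties. It commutes with conjugation, and therefore $y$ is a real polynomial in $(z,\bar z)$. This gives the coordinates.

The invariant coframe and the coordinate coframe differ by a polynomial matrix with polynomial inverse. Hence $\mathcal R\otimes\wedge^\bullet\p^*$ and $\mathcal S'\otimes\wedge^\bullet\p^*$ are the Koszul complexes of the operators $\del/\del\bar z_j$ and $\del/\del x_l$ on $\mathcal R$ and on $\mathcal S'$. The first has cohomology $\C[z]$, in degree zero.

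By a theorem of Malgrange \cite{malgrange}, the tempered distributions on a real vector space form an injective module over the ring of constant coefficient operators. So the second complex is exact in positive degrees. Its cohomology in degree zero is $\C[z]$, by Liouville's theorem.

By Lemma \ref{lem:soft}, the inclusion of the first complex in the second is a quasi-isomorphism on $\Gamma$-invariants. Now $\mathcal R^\Gamma=\C$, and $(\mathcal S')^\Gamma$ is the space of distributions on $N$. Finally, the complex on $N$ is elliptic, so distributions and smooth functions give the same cohomology.
\end{proof}

If $\p+\bar\p=\gC$, then $\varpi$ is a bundle with contractible fibres. So any equivariant $F$ can be written as $F=\varpi\circ\tilde f$, where $\tilde f\colon\Mt\to G$ is equivariant. The induced map $f\colon M\to N$ is homotopic to $f_0$, and we can take $\phi=\tilde f$.

\begin{prop}\label{prop:E}
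Assume $\p+\bar\p=\gC$, and let $F=\varpi\circ\tilde f$ be a developing map for $\J$. Let $W$ be a finite-dimensional nilpotent $\p$-module. Then
$$ f^*\colon\wedge^\bullet\p^*\otimes W\longrightarrow\bigl(\A^\bullet(E)\otimes W,\ d_E+\eta\bigr) $$
is a quasi-isomorphism.
\end{prop}

\begin{proof}
As in \cite[Proposition 4.3]{ack}, Engel's theorem and the five lemma reduce the claim to $W=\C$.

The section and the homotopy of Lemma \ref{lem:shrink} respect the ideals generated by the $dz_j$ and by the $dF_j$. So does the associated homotopy operator. Hence $F^*$ is a quasi-isomorphism from $\A^{0,\bullet}(\GC/P)$ to the complex of $E$ on $\Mt$. The same holds for $\varpi^*$, with target $C^\infty(G)\otimes\wedge^\bullet\p^*$.

Since $F^*=\tilde f^*\varpi^*$, the equivariant map $\tilde f^*$ is a quasi-isomorphism. By Lemma \ref{lem:soft}, so is $C^\infty(N)\otimes\wedge^\bullet\p^*\to\A^\bullet(E)$. We conclude by Proposition \ref{prop:poly}.
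\end{proof}

\section{Holomorphic functions on the universal covering}

Let $\J$ be any generalized complex structure on $M$. A finite-dimensional unipotent representation $V$ of $\Gamma$ extends uniquely to an algebraic representation of $\GC$. We use the same letter for the local system on $M$. Then $H^0(L,V)$ is the space of equivariant holomorphic maps $\Mt\to V$.

Let $\Oun$ be the algebra of holomorphic functions on $\Mt$ that are killed by a power of the augmentation ideal of $\C\Gamma$. We describe it by taking a minimal reduction of the structure group, as in differential Galois theory.

\begin{prop}\label{prop:galois}
Among the equivariant holomorphic maps $F\colon\Mt\to\GC/P$, with $P$ varying, choose one with $r=\dim\GC/P$ maximal. Then $v\mapsto F\cdot v$ is an isomorphism $V^P\to H^0(L,V)$ for every unipotent $V$. Moreover $F^*\colon\C[\GC/P]\to\Oun$ is an isomorphism, so that $r=r(\J)$.
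\end{prop}

\begin{proof}
Let $\phi$ be a lift of $F$. If $s\in H^0(L,V)$, then $w=\phi^{-1}s$ is a map $M\to V$ with $dw+\eta\cdot w=0$ on $E$. We show that, for every nilpotent $\p$-module $V$, a solution $w$ is a constant in $V^{\p}$. We use induction on $\dim V$.

Pick $0\neq e\in V^\p$. By induction, $w=v+ue$, where $u$ is a function and $v$ is a constant that is fixed modulo $e$. Write $X\cdot v=\chi(X)e$ for $X\in\p$. Then $\chi$ is a character of $\p$, and $du+\chi(\eta)=0$ on $E$.

Suppose that $\chi(X)=1$ for some $X\in\p$. The map $\phi'=\phi\exp(uX)$ is equivariant. Its form $\eta'=\mathrm{Ad}(e^{-uX})\eta+du\,X$ sends $E$ into $\ker\chi$, which contradicts the maximality of $r$. So $\chi=0$, and $u$ is holomorphic, hence constant. This proves the first claim.

A function in $\Oun$ generates a finite-dimensional unipotent $\Gamma$-module $W$, and evaluation is an equivariant holomorphic map $\Mt\to W^*$. By the first claim, the function is a polynomial in $F$. Conversely, $\Gamma$ acts locally unipotently on $\C[\GC/P]$. If a polynomial vanishes on the image of $F$, then it vanishes on a $\Gamma$-orbit, which is Zariski dense. So $F^*$ is injective.
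\end{proof}

Let $\GC$ act on its polynomial functions by right translations. Let $R_1$ be the module generated by the affine functions of the exponential coordinates, and let $R_d$ be the span of the products of $d$ elements of $R_1$. If $\g$ is $\ell$-step nilpotent, $R_d$ contains the polynomials of degree at most $d$, and its elements have degree at most $\ell d$.

In exponential coordinates, the map \eqref{eq:malcev} has degree at most $\ell$. Its inverse has degree at most $\ell^{2n-1}$ by \cite[Corollary 1.4]{bcw}. So, with $c=\ell^{2n}$, every $P$ of codimension $r$ satisfies
\begin{equation}\label{eq:growth}
\binom{\lfloor d/c\rfloor+r}{r}\;\leq\;\dim R_d^P\;\leq\;\binom{cd+r}{r}.
\end{equation}

\begin{cor}\label{cor:semi}
As $d\to\infty$, $\dim H^0(L,R_d)$ grows like $d^{\,r(\J)}$. If $\J_\nu\to\J$, then $r(\J)\geq\limsup r(\J_\nu)$.
\end{cor}

\begin{proof}
Combine Proposition \ref{prop:galois}, the bounds \eqref{eq:growth}, which do not depend on $P$, and Lemma \ref{lem:semi}.
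\end{proof}

We now show that, in the Calabi-Yau case, the generators of $\Oun$ have independent differentials. For complex structures one can use the cohomology class of the volume form. Here the lowest degree part of the spinor may be exact, so we use the class of the whole spinor.

\begin{prop}\label{prop:dual}
Let $\J$ be generalized Calabi-Yau, and let $F\colon\Mt\to\GC/P$ be an equivariant holomorphic map, with $r=\dim\GC/P$. Then $\p+\bar\p=\gC$ and $r\leq\tau(\J)$. If $\J$ has constant type $r$, then $F$ is a developing map.
\end{prop}

\begin{proof}
Let $\rho$ be the spinor, and let $\phi$ be a lift of $F$. The pairing $\int_Nb\wedge\psi$ on $\wedge^\bullet\gC^*$ is non-degenerate. So there is a unique $\psi\in\wedge^\bullet\gC^*$ with
$$ \int_Nb\wedge\psi=\int_M\phi^*b\wedge\rho\qquad\text{for all }b\in\wedge^\bullet\gC^*. $$
Taking $b$ exact and using Stokes' theorem, we get $d\psi=0$. Taking $b$ closed and using Poincar\'e duality, we get $[\rho]=f_0^*[\psi]$.

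If $\theta\in\p^\circ$, then $\phi^*\theta$ lies in $E^\circ\subset L$, so $\phi^*\theta\wedge\rho=0$. Taking $b$ divisible by $\theta$, we get $\theta\wedge\psi=0$. Therefore $\Omega_0$ divides $\psi$. By \eqref{eq:mukai},
$$ \int_N(\psi,\bar\psi)=\int_M(\rho,\bar\rho)\neq0. $$
Hence $\Omega_0\wedge\bar\Omega_0\neq0$, which means that $\p+\bar\p=\gC$.

We can now write $F=\varpi\circ\tilde f$. The map $f$ has degree one, so $df$ is invertible at some point $x$. There $f^*\p^\circ$ is an $r$-dimensional subspace of $E^\circ_x$, and so $r\leq\tau(\J)$.

Suppose that the type is constantly $r$. The degree $r$ part $\Omega$ of $\rho$ is a closed nowhere vanishing section of $\wedge^rE^\circ$. So $f^*\Omega_0=h\Omega$ with $dh\wedge\Omega=0$. The function $h$ is holomorphic, hence constant, and $h(x)\neq0$. Thus $f^*\Omega_0$ vanishes nowhere, and $F$ is a developing map.
\end{proof}

\section{Generalized complex structures on nilmanifolds}

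Let $\J_0$ be a left-invariant structure of type $k$ on $N$. Its $i$-eigenspace $\LL$ is a subalgebra of the nilpotent Lie algebra $\gC\ltimes\gC^*$. The projection $a\colon\LL\to\gC$ has as image a subalgebra $\p$ of codimension $k$, with $\p+\bar\p=\gC$. The invariant spinor $\rho_0=e^{\sigma_0}\wedge\Omega_0$ is closed \cite{cg}. Let $\mathfrak U^\bullet$ be the bi-differential complex of invariant forms. We write $GH_\sharp(\g,\J_0)$ for its cohomologies, and $GH_{\delbar}(\g,V)$ for the $\delbar$-cohomology of $\mathfrak U^\bullet\otimes V$.

\begin{prop}\label{prop:compare}
Let $\J$ be a generalized Calabi-Yau structure of constant type $k$ on $M$. Assume that its spinor is $\rho=e^{d\alpha}\wedge f^*\rho_0$, where $f$ is homotopic to $f_0$ and $\alpha\in\A^1(M)$. Then:
\begin{enumerate}
\item $GH^\bullet_{\delbar}(\g,V)\cong GH^\bullet_{\delbar}(M,V)$ for every unipotent $V$;
\item $GH^\bullet_\sharp(\g,\J_0)\cong GH^\bullet_\sharp(M,\J)$ for all four cohomologies;
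\item there is a bundle map $\xi\colon L\to M\times\LL$ that induces a quasi-isomorphism of differential algebras $\wedge^\bullet\LL^*\to\A^\bullet(L)$, and for which the sequence
\begin{equation}\label{eq:exact}
0\to L_x\xrightarrow{\ (\xi,\pi)\ }\LL\oplus(T_xM\otimes\C)\xrightarrow{\ a-\eta\ }\gC\to0
\end{equation}
is exact at every $x\in M$, where $\eta=\tilde f^{-1}d\tilde f$.
\end{enumerate}
\end{prop}

\begin{proof}
The degree $k$ part of $\rho$ is $\Omega=f^*\Omega_0$. It vanishes nowhere, so $\varpi\circ\tilde f$ is a developing map, and $f^*$ identifies $E^\circ$ with $M\times\p^\circ$. We have $\rho=e^\sigma\wedge\Omega$ with $\sigma=f^*\sigma_0+d\alpha$. Consider the chain map
$$ \Phi=e^{d\alpha}\wedge f^*\colon\ \wedge^\bullet\gC^*\longrightarrow\A^\bullet(M). $$

Put $\mathcal F_p=\U^{n-p}\oplus\U^{n-p+2}\oplus\cdots$. This space is spanned by the Clifford products $v_1\cdots v_q\cdot\rho$ with $q\leq p$ and $q\equiv p$ modulo $2$. Complete a frame of $E^\circ$ to a local coframe. A monomial with $i$ factors from $E^\circ$ and $b$ other factors arises from $\Omega$ by $k-i$ contractions and $b$ exterior products. Therefore, with $I^i=\A^\bullet(M)$ for $i\leq0$,
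\begin{align*}
\mathcal F_p&=e^\sigma\wedge\sum_{i\in\Z}I^i\cap\A^{2i+p-k}(M),\\
\U^{n-p}\cong\mathcal F_p/\mathcal F_{p-2}&\cong\bigoplus_i\A^{p-k+i}(E)\otimes\wedge^i\p^\circ.
\end{align*}
The same formulas hold for invariant forms, with $\sigma_0$ and $\wedge^\bullet\p^*$ in place of $\sigma$ and $\A^\bullet(E)$. Since $\Phi(e^{\sigma_0}\wedge b)=e^\sigma\wedge f^*b$, the map $\Phi$ preserves the filtrations, and its graded map is $f^*$ on each summand.

The operator $\delbar$ is induced on the right-hand side by $e^{-\sigma}de^\sigma=d+d\sigma\wedge$. Since $d\sigma\in I$, the second term raises $i$ by one. The first term induces the differential of $E$ with coefficients in the nilpotent $\p$-module $\wedge^i\p^\circ$. Filtering by $i$ and applying Proposition \ref{prop:E}, we see that the graded map of $\Phi$ is a quasi-isomorphism for $\delbar$.

The map $\tilde f$ trivializes a unipotent local system $V$, with connection $d+\eta$. The same argument, applied to the modules $\wedge^i\p^\circ\otimes V$, proves (1).

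By conjugation, $\Phi'=e^{d\bar\alpha}\wedge f^*$ preserves the opposite filtrations and induces an isomorphism on $GH_\del$. Choose an odd form $\beta$ with $d\beta=e^{d\alpha}-e^{d\bar\alpha}$. Then $\Phi-\Phi'=dh+hd$ with $h=\beta\wedge f^*$. So (2) follows from Lemma \ref{lem:bc}.

For (3), the elements of $L$ are the sums $X-\iota_X\sigma+f^*\theta$ with $X\in E$ and $\theta\in\p^\circ$. Define
$$ \xi(X-\iota_X\sigma+f^*\theta)=\eta(X)-\iota_{\eta(X)}\sigma_0+\theta. $$
In the description of $\mathcal F_p/\mathcal F_{p-2}$ above, $L^*=E^*\oplus(E^\circ)^*$ acts by exterior products and contractions, and so does $\LL^*=\p^*\oplus(\p^\circ)^*$. The map $f^*$ intertwines the two actions through $\xi^*$. So the graded map of $\Phi$ is $\omega\cdot\rho_0\mapsto\xi^*\omega\cdot\rho$. By \eqref{eq:cy}, $\xi^*$ commutes with the differentials and is a quasi-isomorphism.

Finally, \eqref{eq:exact} is a complex of spaces of dimensions $2n$, $4n$, $2n$. The first map is injective, because $\xi$ is injective on $\ker\pi=E^\circ$. The second is surjective, because $\eta$ maps onto $\gC/\p$. So the sequence is exact.
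\end{proof}

\begin{thm}\label{thm:char}
Let $\J$ be a generalized Calabi-Yau structure of constant type $k$ on $M$, with spinor $\rho$. Then $r(\J)\leq k$, and the following are equivalent:
\begin{enumerate}
\item $r(\J)=k$;
\item $\J$ is developable;
\item $\rho=e^{d\alpha}\wedge f^*\rho_0$, where $\rho_0$ is the spinor of a left-invariant structure $\J_0$ of type $k$, the map $f$ is homotopic to $f_0$, and $\alpha\in\A^1(M)$;
\item there is a left-invariant structure $\J_0$ of type $k$ such that $GH^\bullet_{\delbar}(M,V)\cong GH^\bullet_{\delbar}(\g,V)$ for every unipotent local system $V$.
\end{enumerate}
With $\J_0$ as in \emph{(3)}, we have $GH^\bullet_\sharp(M,\J)\cong GH^\bullet_\sharp(\g,\J_0)$ for all four cohomologies.
\end{thm}

\begin{proof}
The inequality and the implication (1)$\Rightarrow$(2) follow from Propositions \ref{prop:galois} and \ref{prop:dual}.

Assume (2). By Proposition \ref{prop:dual} we have $\p+\bar\p=\gC$, and the developing map is $\varpi\circ\tilde f$. After rescaling $\Omega_0$, we have $\rho=e^\sigma\wedge f^*\Omega_0$ with $d_E(\sigma|_E)=0$. By Proposition \ref{prop:E},
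$$ \sigma|_E=(f^*\sigma_0+d\alpha)|_E $$
for some $\alpha\in\A^1(M)$ and some $\sigma_0\in\wedge^2\gC^*$ whose restriction to $\p$ is closed. The pure spinor $\rho_0=e^{\sigma_0}\wedge\Omega_0$ is then closed, and $\rho=e^{d\alpha}\wedge f^*\rho_0$. In particular $[\rho]=f^*[\rho_0]$, so $(\rho_0,\bar\rho_0)\neq0$ by \eqref{eq:mukai}. Hence $\rho_0$ defines a left-invariant structure of type $k$, and (3) holds.

Proposition \ref{prop:compare} gives (3)$\Rightarrow$(4) and the last claim.

Assume (4), and take $V=R_d$ in degree $n$. We get $\dim H^0(L,R_d)=\dim R_d^P$, where $\p=a(\LL)$ has codimension $k$. Now (1) follows from \eqref{eq:growth} and Corollary \ref{cor:semi}.
\end{proof}

\begin{cor}\label{cor:cases}
Every left-invariant structure on $N$ is developable, and the inclusion of invariant forms induces isomorphisms on its four cohomologies. Every generalized Calabi-Yau structure on $M$ with $\tau(\J)\leq1$, or with $n=2$, is developable.
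\end{cor}

\begin{proof}
For a left-invariant structure, $\varpi$ is a developing map. Proposition \ref{prop:compare} applies with $f=\mathrm{id}$ and $\alpha=0$.

If $\tau(\J)\leq1$, the type is constant by parity. Type $0$ is trivially developable. In type $1$, the degree one part of $\rho$ is a closed non-zero section of $E^\circ$. Its primitive on $\Mt$ is a non-constant element of $\Oun$, so $r(\J)=1$.

Let $n=2$ and $\tau(\J)=2$. The degree zero part of $\rho$ is constant and vanishes somewhere, so the type is $2$ everywhere. Then $M$ is an aspherical complex surface with trivial canonical bundle. By \cite[Theorem 19]{kodaira}, it is a torus or a primary Kodaira surface, and so a quotient of $\C^2$ by affine maps of the form $(z,w)\mapsto(z+b_1,\,w+b_2z+b_3)$. Both $z$ and $w$ lie in $\Oun$, so $r(\J)=2$.
\end{proof}

\section{Deformation and cohomology}

A developable structure is not known to be equivalent to a left-invariant one, so the argument of \cite[Section 6]{ack} does not apply to its small deformations. We deform the sequence \eqref{eq:exact} instead. We use the following form of Kuranishi's argument.

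\begin{lem}\label{lem:ift}
Let $H_1,H_2,H_3$ be Hilbert spaces. Let $\Psi_\nu$ be smooth maps from a neighbourhood of $x_0\in H_1$ to $H_2$, converging in $C^1$ to a map $\Psi$ with $\Psi(x_0)=0$. Let $B_\nu(x)\colon H_2\to H_3$ be bounded operators with $B_\nu(x)\Psi_\nu(x)=0$, which converge in norm to $B$ as $\nu\to\infty$ and $x\to x_0$. Assume that $B$ has closed range and that $\ker B=\imm d\Psi(x_0)$. Then there are $x_\nu\to x_0$ with $\Psi_\nu(x_\nu)=0$ for large $\nu$.
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\ker B$. Since $\Pi\Psi$ is a submersion at $x_0$, there are $x_\nu\to x_0$ with $\Pi\Psi_\nu(x_\nu)=0$. On $(\ker B)^\perp$ the operator $B$ is bounded below, and so is $B_\nu(x_\nu)$ for large $\nu$. Hence $\Psi_\nu(x_\nu)=0$.
\end{proof}

\begin{thm}\label{thm:openclosed}
Let $\J_\nu\to\J$ be generalized complex structures on $M$.
\begin{enumerate}
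\item If $\J$ is developable, then so is $\J_\nu$ for large $\nu$, whatever its type.
\item If every $\J_\nu$ is developable, then $\J$ is generalized Calabi-Yau. If also $\tau(\J)\leq\tau(\J_\nu)$ for all $\nu$, then $\J$ is developable.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (2). The first claim is in Lemma \ref{lem:semi}. For the second, pass to a subsequence in which all the $\J_\nu$ have the same type $k$. By semicontinuity, $\J$ has type at least $k$ at every point. Since $\tau(\J)\leq k$, it has constant type $k$. By Corollary \ref{cor:semi} we have $r(\J)\geq k$, and Theorem \ref{thm:char} applies.

\medskip

For (1), take $\LL$, $a$, $\xi$, $\eta$ and $\tilde f$ from Theorem \ref{thm:char} and Proposition \ref{prop:compare}. Let $\delta$ be the differential of $\wedge^\bullet\LL^*$, and write $\xi$ also for the algebra map $\xi^*$. For a nilpotent $\LL$-module $W$, Engel's theorem shows that the cone of
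\begin{equation}\label{eq:cone}
\xi\colon\wedge^\bullet\LL^*\otimes W\longrightarrow\A^\bullet(L)\otimes W
\end{equation}
is exact. By ellipticity it stays exact after Sobolev completion, with the order dropping by one at each step. In particular its differentials have closed range. We fix a large Sobolev order $m$.

\smallskip

\emph{Step 1: we deform $\delta$ and $\xi$.} The unknowns are linear maps $\delta'\colon\LL^*\to\wedge^2\LL^*$ and $\xi'$, the latter from $\LL^*$ to the sections of $L^*$ of Sobolev class $m$. We extend them to a derivation and to an algebra map. Put
$$ \Psi_\nu(\delta',\xi')=\bigl(\delta'^2,\ d_\nu\xi'-\xi'\delta'\bigr)\big|_{\LL^*}. $$
Given a pair $(A,C)$ in the target, extend $A$ to a derivation of degree two, and $C$ to a derivation of degree one along $\xi'$. Put
$$ B_\nu(A,C)=\bigl(\delta'A-A\delta',\ d_\nu C+C\delta'+\xi'A\bigr)\big|_{\LL^*}. $$
Then $B_\nu\Psi_\nu=0$, because $d_\nu^2=0$. The derivative of the limit $\Psi$ at $(\delta,\xi)$ is
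$$ (\dot\delta,\dot\xi)\longmapsto\bigl(\delta\dot\delta+\dot\delta\delta,\ d_L\dot\xi-\dot\xi\delta-\xi\dot\delta\bigr). $$
Up to signs, this map and $B$ are consecutive differentials of the cone of \eqref{eq:cone} for the adjoint module $W=\LL$. By Lemma \ref{lem:ift} there are $(\delta_\nu,\xi_\nu)\to(\delta,\xi)$ with $\delta_\nu^2=0$ and $d_\nu\xi_\nu=\xi_\nu\delta_\nu$. Thus $\delta_\nu$ is a Lie algebra structure on the vector space $\LL$.

\smallskip

\emph{Step 2: we deform $a$ and $\eta$.} The unknowns are $a'\in\LL^*\otimes\gC$ and a map $u\colon M\to\gC$ of Sobolev class $m+1$. Let $\eta_u$ be the flat form of the equivariant map $\tilde f e^u\colon\Mt\to\GC$. Put
\begin{align*}
\Psi_\nu(a',u)&=\bigl(\delta_\nu a'+\tfrac12[a',a'],\ \pi_\nu^*\eta_u-\xi_\nu a'\bigr),\\
B_\nu(A,C)&=\bigl(\delta_\nu A+[a',A],\ d_\nu C+\tfrac12[\pi_\nu^*\eta_u+\xi_\nu a',\,C]+\xi_\nu A\bigr).
\end{align*}
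Again $B_\nu\Psi_\nu=0$. The first component is the Bianchi identity. The second compares the curvature of $\pi_\nu^*\eta_u$, which is zero, with that of $\xi_\nu a'$, which is $\xi_\nu A$.

The limit $\Psi$ vanishes at $(a,0)$. Up to signs, its derivative there and $B$ are consecutive differentials of the cone of \eqref{eq:cone} for $W=\gC$, on which $\LL$ acts through $a$. By Lemma \ref{lem:ift} there are solutions $(a_\nu,u_\nu)\to(a,0)$. The map $a_\nu$ is a homomorphism for the bracket given by $\delta_\nu$, so its image $\p_\nu$ is a subalgebra of $\gC$.

\smallskip

\emph{Step 3.} Replace $(\xi,\pi,a,\eta)$ in \eqref{eq:exact} by $(\xi_\nu,\pi_\nu,a_\nu,\eta_{u_\nu})$. By Step 2 the result is a complex, and it converges to \eqref{eq:exact} uniformly on $M$. So it is exact at every point for large $\nu$. Exactness implies that $\eta_{u_\nu}$ induces an isomorphism
$$ (T_xM\otimes\C)/(E_\nu)_x\longrightarrow\gC/\p_\nu $$
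for all $x$. The equivariant map $\tilde fe^{u_\nu}P_\nu\colon\Mt\to\GC/P_\nu$ is holomorphic for $\J_\nu$, hence smooth, and it is a developing map.
\end{proof}

\begin{thm}\label{thm:large}
Let $\{\J_t\}_{t\in[0,1]}$ be a continuous path of generalized complex structures on $M$, with $\J_0$ developable; for instance, $M=N$ and $\J_0$ is left-invariant. Assume one of the following:
\begin{enumerate}
\item the function $t\mapsto\tau(\J_t)$ is non-increasing;
\item $n=2$;
\item every left-invariant structure on $N$ with the parity of $\J_0$ has type at least $n-1$.
\end{enumerate}
Then each $\J_t$ is developable. In particular, it is generalized Calabi-Yau of constant type, and there is a left-invariant structure $\J'_t$ of the same type with $GH^\bullet_\sharp(M,\J_t)\cong GH^\bullet_\sharp(\g,\J'_t)$ for all four cohomologies.
\end{thm}

\begin{proof}
By Theorem \ref{thm:openclosed}(1), the parameters with $\J_t$ developable form an open set. If this set is not $[0,1]$, its complement has a least element $T>0$. By Theorem \ref{thm:openclosed}(2), $\J_T$ is generalized Calabi-Yau.

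In case (1), the same theorem shows that $\J_T$ is developable. In case (2), we use Corollary \ref{cor:cases}. In case (3), for $t<T$ the type of $\J_t$ is that of a left-invariant structure, by Theorem \ref{thm:char}. It is then the largest value allowed by the parity, so $\tau(\J_T)\leq\tau(\J_t)$ and Theorem \ref{thm:openclosed}(2) applies again.

Each case gives a contradiction. The last statement follows from Theorem \ref{thm:char}.
\end{proof}

\begin{rem}\label{rem:limits}
In type $n$, the map $f$ of Theorem \ref{thm:char} is a local diffeomorphism and a homotopy equivalence. So it is a biholomorphism onto a complex nilmanifold. In lower type we do not claim that $f$ can be chosen to be a diffeomorphism.

We do not know whether the condition on the type can be removed from Theorem \ref{thm:openclosed}(2). Suppose that $M$ has a complex structure with a holomorphic symplectic form $\omega$, so that $n$ is even. For $t\neq0$ the spinors $t^{n/2}e^{\omega/t}$ have type $0$, and they are therefore developable. As $t\to0$ they converge to a holomorphic volume form. So removing the condition would show that every holomorphic symplectic manifold homotopy equivalent to a torus is a complex torus. This is a case of the question raised in \cite{cop}, which as far as we know is open.
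\end{rem}

\section{Examples: the Kodaira-Thurston manifold and the four-torus}

Let $\g$ have a basis $X_1,\dots,X_4$ whose only non-zero bracket is $[X_1,X_2]=X_3$, and let $x_1,\dots,x_4$ be the dual basis. Let $N$ be a corresponding nilmanifold. By Corollary \ref{cor:cases} and Theorem \ref{thm:large}, the generalized Calabi-Yau structures on $N$ are all developable, and every path starting at one of them stays among them.

\begin{prop}
Every generalized Calabi-Yau structure on $N$, of any type and not necessarily left-invariant, satisfies
$$ \bigl(\dim GH^{2}_{\delbar},\dots,\dim GH^{-2}_{\delbar}\bigr)=(1,3,4,3,1). $$
\end{prop}

\begin{proof}
By Theorem \ref{thm:char} and \eqref{eq:cy}, these are the Betti numbers of the Lie algebra $\LL$ of a left-invariant structure. Since $\gC\ltimes\gC^*$ is two-step nilpotent, $\LL$ is either abelian or isomorphic to $\gC$. If it were abelian, then $\delbar$ would vanish on invariant forms, and by conjugation so would $\del$. This is impossible, as $dx_3\neq0$. The Betti numbers of $\gC$ are $(1,3,4,3,1)$.
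\end{proof}

For the spinor $e^{ix_2\wedge x_3}\wedge(x_1+ix_4)$, the classes of $(x_1+ix_4)\wedge x_2$ and $(x_1-ix_4)\wedge x_3$ should accordingly be added to the list for $GH_{\delbar}$ in the preprint version of \cite[Section 7]{ack}.

\medskip

Finally, the Calabi-Yau assumption cannot be dropped, even in type one.

\begin{ex}
Let $M$ be a product of two elliptic curves, with coordinates $z,w$ and a flat K\"ahler form $\omega$. The meromorphic form $\wp(z)\,dz+dw$ defines a non-singular holomorphic foliation, one of the turbulent foliations of \cite{ghys}. If $\theta$ is a local holomorphic generator of its conormal bundle, the spinors $e^{i\omega}\wedge\theta$ define a generalized complex structure of constant type one.

The degree one part of a closed section of $K$ is a holomorphic $1$-form on $M$, so it has constant coefficients. It is also proportional to $\wp(z)\,dz+dw$, so it is zero. Hence $GH^2_{\delbar}(M)=0$, whereas this space has dimension one for every left-invariant structure.
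\end{ex}

\end{document}
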